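\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\df}{\mathrm{df}}
\newcommand{\bs}{\beta^\ast}
\newcommand{\bh}{\widehat\beta_\lambda}
\newcommand{\bb}{\bar\beta_\lambda}
\newcommand{\ip}[2]{\langle #1,\,#2\rangle_n}
\newcommand{\RGD}{R_{\rm GD}}

\title{Implicit versus Explicit Regularization in\\ Linear Regression with Arbitrary Designs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Early-stopped gradient descent under a Hadamard product parametrization is known to compete with the lasso on nearly orthogonal designs. We compare the two methods with no assumption on the design or the signal. For every convex penalty, the prediction risk of the early-stopped mirror flow is at most a universal constant times the risk of the penalized estimator plus its degrees-of-freedom term. We deduce that gradient descent with small initialization and step size is always within a factor $O(\log p)$ of the optimally tuned lasso, and we prove that this factor is sharp. The lasso, in contrast, can be worse than gradient descent by a factor of order $n$. The upper bound extends to a data-driven stopping rule, and to out-of-sample error under Gaussian designs with any nonsingular covariance. We also show that the dimension-free rate conjectured by Zhao, Yang and He under the restricted eigenvalue condition fails.
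\end{abstract}

\section{Introduction}

Consider the linear model $y=X\bs+w$, with a design $X=(X_1,\ldots,X_p)\in\R^{n\times p}$ and noise $w\in\R^n$ of level $\sigma$. The classical way to estimate $\bs$ when $p$ is large is to minimize
\begin{equation}\label{eq:pen}
\Phi_\lambda(\beta)=\frac1{2n}\|y-X\beta\|^2+\lambda J(\beta)
\end{equation}
for a convex penalty $J$. The choice $J=\|\cdot\|_1$ gives the lasso \citep{tib96}. \citet{zhao} and \citet{vkr19} proposed to drop the penalty, over-parametrize $\beta$ by Hadamard products, run gradient descent from a small initial value, and stop early. For $s$-sparse signals and a restricted isometry constant of order at most $s^{-1/2}$, they showed that this estimator attains the rate of the lasso, and improves on it when the signals are strong. \citet{zhao} conjectured that a restricted eigenvalue condition is enough. Behind this conjecture lies a more basic question. On a given design and a given signal, how much can be lost by replacing the penalty with early stopping?

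This paper answers the question with no condition on $X$ or $\bs$. We first prove a deterministic comparison between the mirror flow with potential $J$ and the minimizer of~\eqref{eq:pen}, for every convex $J$. In expectation it reads
\[
\text{risk of early stopping}\ \le\ C\Big(\text{risk of the penalized estimator}+\frac{\sigma^2\,\df}{n}\Big),
\]
where $\df$ is the degrees of freedom of the penalized estimator and $C$ is universal. The comparison tolerates discretization, so it applies to the algorithm of \citet{zhao} with $J=\|\cdot\|_1$. For small initial values and step sizes, it leads to the exact order of the worst case:
\begin{equation}\label{eq:headline}
\sup_{n,\,X,\,\bs}\ \frac{\text{risk of optimally stopped gradient descent}}{\text{risk of the optimally tuned lasso}}\ \asymp\ \log p .
\end{equation}
The reciprocal ratio can be of order $n$. Thus implicit regularization can gain a polynomial factor over the lasso and never loses more than a logarithm, but it can lose that logarithm.

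Comparisons that hold instance by instance were known for gradient descent and ridge regression, where both estimators are linear in $y$. We know of no earlier one for a sparsity-inducing penalty. One consequence is that the standard prediction bounds for the lasso pass to gradient descent with only a constant loss. This includes the rate $\sigma^2s\log p/n$ under the restricted eigenvalue condition. The dimension-free rate $\sigma^2s/n$ conjectured by \citet{zhao} under that condition turns out to be false.

\section{Background and Our Method}

\subsection{Setup and notations}

For $a,b\in\R^n$, let $\ip ab=a^Tb/n$ and $\|a\|_n=\|a\|/\sqrt n$, where $\|\cdot\|$ is the Euclidean norm. The element-wise product is denoted by $\circ$. The constants $c,C>0$, and those hidden in $\lesssim$, $\gtrsim$ and $\asymp$, are universal.

Throughout, $J:\R^p\to\R$ is convex, $\lambda>0$, and~\eqref{eq:pen} is assumed to have a minimizer for every response. Let $\bh$ be a minimizer, and let $\bb$ be a minimizer when $y$ is replaced by its noiseless version $X\bs$. The amount of noise that the penalized estimator fits is measured by
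\begin{equation}\label{eq:omega}
\Omega_\lambda=\ip{w}{X(\bh-\bb)}\ \ge\ \|X(\bh-\bb)\|_n^2 .
\end{equation}
The inequality follows from the two optimality conditions and the monotonicity of the subdifferential $\partial J$. When $X$ is fixed and $w\sim\mathcal N(0,\sigma^2I)$, the risk and the degrees of freedom are
\[
R(\lambda)=\E\|X(\bh-\bs)\|_n^2,\qquad \df(\lambda)=\sigma^{-2}\,\E(w^TX\bh)=n\sigma^{-2}\,\E\,\Omega_\lambda .
\]

\subsection{Related literature}

For $J=\|\cdot\|^2/2$, \citet{ali} proved by a spectral calculation that gradient flow at time $1/\lambda$ has at most $1.69$ times the risk of ridge regression. \citet{wu} give instance-wise comparisons of these two methods under random design. \citet{suggala} compare optimization and regularization paths for strongly convex losses.

For the Hadamard parametrization, the fast rates of \citet{zhao}, \citet{vkr19} and \citet{li} need restricted isometry or incoherence. The gradient flow is a mirror flow \citep{woodworth}, and its small-initialization limit \citep{pesme} is the $\ell_1$ inverse scale space flow, which \citet{osher} analyze under an irrepresentable condition.

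The works closest to ours are of two kinds. \citet{vkr20}, \citet{wegel} and \citet{paik} treat early-stopped mirror descent on general designs. Their bounds are governed by the size of $\bs$ or of a convex body containing it, and give slow rates in the $\ell_1$ case; \citet{wegel} also compare with constrained least squares in the worst case over the body. \citet{berthier} shows that the time average of the Hadamard gradient flow solves the lasso in the small-initialization limit if the rescaled lasso path is monotone. Otherwise he bounds its suboptimality by the deviation from monotonicity, with a data-dependent constant. Our comparison concerns the iterates themselves, needs no monotonicity, and has universal constants. Numerical evidence that the iterates track penalized solutions appears in \citet{kur}.

\subsection{Gradient descent as an approximate mirror flow}

We study gradient descent on $(2n)^{-1}\|y-X(g\circ l)\|^2$, initialized as in Theorem 3.1 of \citet{zhao} at $g_0=\alpha\mathbf 1$ and $l_0=0$:
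\begin{equation}\label{eq:gd}
\beta_k=g_k\circ l_k,\quad h_k=n^{-1}X^T(y-X\beta_k),\quad g_{k+1}=g_k+\eta\, l_k\circ h_k,\quad l_{k+1}=l_k+\eta\, g_k\circ h_k .
\end{equation}
The following definition isolates the properties that we use.

\begin{definition}[Approximate mirror flow]\label{def:path}
Let $\beta:[0,T]\to\R^p$ be bounded and measurable, and put
\[
r(t)=y-X\beta(t),\qquad \rho(t)=\frac1n\int_0^tX^Tr(u)\,du,\qquad \psi(t)=\psi(0)+\int_0^t\ip{r(u)}{X\beta(u)}\,du .
\]
We call $\beta(\cdot)$ an $\varepsilon$-path for $J$ if $\|r(t)\|$ is nonincreasing and, for some choice of $\psi(0)$,
\begin{equation}\label{eq:path}
\rho(t)^Tb-J(b)\ \le\ \psi(t)\ \le\ \rho(t)^T\beta(t)-J(\beta(t))+\varepsilon\qquad\text{for all }b\in\R^p,\ t\in[0,T].
\end{equation}
\end{definition}

Any bounded solution of $\rho(t)\in\partial J(\beta(t))$ with nonincreasing loss is a $0$-path. Indeed, the function $\psi(t)=\max_b\{\rho(t)^Tb-J(b)\}$ is Lipschitz, and its derivative is $\dot\rho(t)^T\beta(t)$ almost everywhere because the maximum is attained at $\beta(t)$. This covers inverse scale space flows and the mirror flow
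\[
\frac{d}{dt}\nabla J(\beta(t))=n^{-1}X^T\{y-X\beta(t)\},\qquad \nabla J(\beta(0))=0 .
\]
In particular it covers the continuous-time version of~\eqref{eq:gd} for every $\alpha>0$, whose potential $J_\alpha$ has partial derivatives $\frac12\operatorname{arcsinh}(2\beta_j/\alpha^2)$. Lemma~\ref{lem:gd} below shows that the discrete iterates form an $\varepsilon$-path for $\|\cdot\|_1$.

\subsection{Early stopping criterion}\label{sec:stop}

The iterations of~\eqref{eq:gd} that correspond to the penalty level $\lambda$ are
\[
\mathcal K_\lambda=\Big\{k\in\mathbb N:\ \frac{\log(1/\alpha)}{4\eta\lambda}\le k\le\frac{\log(1/\alpha)}{2\eta\lambda}\Big\}.
\]
Sample splitting is not appropriate for an arbitrary fixed design. When $\sigma$ is known, we instead use a standard randomization; see, for example, \citet{oliveira}. Draw $\zeta\sim\mathcal N(0,I)$ independently and set $y^\pm=y\pm\sigma\zeta$. Fix $0<\lambda_-\le\lambda_+$ and run~\eqref{eq:gd} on $y^+$. Let $\widehat k$ minimize $\|y^--X\beta_k\|$ over the powers of two that lie in some $\mathcal K_\lambda$ with $\lambda\in[\lambda_-,2\lambda_+]$. There are at most $N=3+\log_2(\lambda_+/\lambda_-)$ such candidates.

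\section{Theoretical Analysis}

\subsection{Assumptions}

Our two assumptions concern only the tuning parameters $\alpha$ and $\eta$, which may be chosen from the data. Put
\[
H=\max\big\{\|y\|_n^2,\ \max_j\|X_j\|_n^2,\ \lambda\big\},\qquad \nu=\frac{H\log(2p)}{\log(1/\alpha)} .
\]

\begin{assumption}\label{as:1}
$\alpha^2\le\min\{(2ep)^{-3},\,\lambda/(66H)\}$ and $\eta\le\lambda/\{12H^2\log(1/\alpha)\}$.
\end{assumption}

\begin{assumption}\label{as:2}
$\nu\le\sigma^2/n$.
\end{assumption}

\begin{lemma}\label{lem:gd}
Under Assumption~\ref{as:1}, let $L=\log\{24eH/(\lambda\alpha^2)\}$. Then $\beta(t)=\beta_{\lfloor Lt/(2\eta)\rfloor}$ is an $\varepsilon$-path for $\|\cdot\|_1$ on $[0,1/\lambda]$, with $\lambda\varepsilon\lesssim\nu$. For $k\in\mathcal K_\lambda$, the time $t=2\eta k/L$ lies in $[1/(8\lambda),1/(2\lambda)]$.
\end{lemma}

\subsection{Finite sample error bounds}

The first theorem is deterministic.

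\begin{theorem}[Pathwise comparison]\label{thm:path}
Let $X$, $\bs$, $w$ and $\lambda$ be arbitrary, let $\beta(\cdot)$ be an $\varepsilon$-path for $J$ on $[0,1/(2\lambda)]$, and put
\[
M^2=\|X(\bh-\bs)\|_n^2+\Omega_\lambda+\lambda\varepsilon .
\]
Then for every $t\in[1/(8\lambda),1/(2\lambda)]$,
\[
\|X(\beta(t)-\bs)\|_n^2\le CM^2,\qquad \Phi_\lambda(\beta(t))\le\Phi_\lambda(\bh)+CM^2,\qquad \lambda J(\beta(t))\le\lambda J(\bh)+CM^2 .
\]
Under Assumption~\ref{as:1}, the same bounds hold for all iterates $\beta_k$ with $k\in\mathcal K_\lambda$, with $J=\|\cdot\|_1$ and with $\nu$ in place of $\lambda\varepsilon$.
\end{theorem}

Define the risk of optimally stopped gradient descent by $\RGD=\E\inf_{k\ge0}\|X(\beta_k-\bs)\|_n^2$. Limits of $\RGD$ and of the iterates are always taken with $X$ and $\bs$ fixed, along deterministic $(\alpha,\eta)$ such that
\begin{equation}\label{eq:limit}
\alpha\to0\qquad\text{and}\qquad\eta\log(1/\alpha)\to0 .
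\end{equation}

\begin{theorem}[Risk comparison for every design]\label{thm:risk}
Let $X$ and $\bs$ be arbitrary and $w\sim\mathcal N(0,\sigma^2I)$.
\begin{enumerate}
\item[(a)] For every $J$ and every $0$-path for $J$,
\[
\E\sup_{1/8\le\lambda t\le1/2}\|X(\beta(t)-\bs)\|_n^2\lesssim R(\lambda)+\frac{\sigma^2\df(\lambda)}{n}.
\]
\end{enumerate}
In the remaining parts, $R$ and $\df$ refer to the lasso.
\begin{enumerate}
\item[(b)] Under Assumptions~\ref{as:1} and~\ref{as:2},
\[
\E\max_{k\in\mathcal K_\lambda}\|X(\beta_k-\bs)\|_n^2\ \lesssim\ R(\lambda)+\frac{\sigma^2\{\df(\lambda)+1\}}{n}\ \lesssim\ R(\lambda)\log(2p)+\frac{\sigma^2}{n}.
\]
\item[(c)] $\limsup\RGD\lesssim\log(2p)\,\inf_{\lambda>0}R(\lambda)$.
\item[(d)] In Section~\ref{sec:stop}, choose $(\alpha,\eta)$ from $(X,y^+)$ so that both assumptions hold for $y^+$ and all $\lambda\in[\lambda_-,2\lambda_+]$. Then
\[
\E\|X(\beta_{\widehat k}-\bs)\|_n^2\lesssim\inf_{\lambda_-\le\lambda\le\lambda_+}\Big\{R(\lambda)+\frac{\sigma^2\df(\lambda)}{n}\Big\}+\frac{\sigma^2\log N}{n}.
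\]
\end{enumerate}
\end{theorem}

The comparison also holds out of sample. Write $\|b\|_\Sigma^2=b^T\Sigma b$.

\begin{theorem}[Gaussian design with arbitrary covariance]\label{thm:random}
Let the rows of $X$ be independent $\mathcal N(0,\Sigma)$ vectors with $\Sigma$ nonsingular, and let $w\sim\mathcal N(0,\sigma^2I)$ be independent of $X$. Let $\bh$ be the lasso, fix $\delta\in(0,1)$, and put
\[
\Delta=\delta^{-1}\Big\{\log(2p)\,\E\|\bh-\bs\|_\Sigma^2+\frac{\sigma^2}{n}\Big\}.
\]
If $\Delta\le c\sigma^2$ and Assumptions~\ref{as:1} and~\ref{as:2} hold, then $\max_{k\in\mathcal K_\lambda}\|\beta_k-\bs\|_\Sigma^2\le C\Delta$ with probability at least $1-\delta-Ce^{-cn}$.
\end{theorem}

We add four comments. First, the logarithm is often absent. Since $\E\|y-X\bh\|_n^2=\sigma^2+R(\lambda)-2\sigma^2\df(\lambda)/n$, we have $\sigma^2\df(\lambda)/n\le R(\lambda)/2$ whenever the expected training error is at least $\sigma^2$. So for every convex penalty, the mirror flow is within a universal constant of every penalized estimator that does not overfit in this sense.

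Second, known guarantees transfer without a logarithm. On the event $\|X^Tw/n\|_\infty\le\lambda/2$, the lasso satisfies $\Omega_\lambda\le\lambda\|\bh-\bb\|_1/2$, and hence for gradient descent
\[
M^2\lesssim\nu+\max_{b\in\{\bh,\bb\}}\big\{\|X(b-\bs)\|_n^2+\lambda\|b-\bs\|_1\big\}.
\]
The usual deterministic analysis of the lasso applies to both choices of $b$. It bounds the maximum by $C\lambda\|\bs\|_1$ for every design, and by $C\lambda^2s/\phi^2$ for $s$-sparse $\bs$ when the restricted eigenvalue constant is $\phi$ \citep{brt}.

Third, Assumption~\ref{as:2} asks for $\log(1/\alpha)$ of order $nH\log(2p)/\sigma^2$. The initial value is then exponentially small, although the number of iterations, of order $H^2\log^2(1/\alpha)/\lambda^2$, remains polynomial. For larger $\alpha$ one keeps the term $\nu$ of Theorem~\ref{thm:path}. In continuous time one can instead compare with the penalty $J_\alpha$, with no remainder at all.

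Finally, the main idea in Theorem~\ref{thm:path} is a moving dual certificate. At time $t$, the dual variable $\rho(t)$ has accumulated the noise $tX^Tw/n$. The subgradient at $\bb$ contains no noise, and the subgradient at $\bh$ contains the noise $X^Tw/(n\lambda)$. We compare $\rho(t)$ with the linear interpolation of these two subgradients. The noise then cancels, apart from the scalar $\Omega_\lambda$. A fixed certificate, as in \citet{brh}, would leave an error of order $\|w\|_n$. The noiseless lasso has been used as a reference point before, for instance by \citet{vdg}.

\section{Examples and Lower Bounds}

\begin{theorem}\label{thm:examples}
Let $w\sim\mathcal N(0,I)$. For all large $p$, each of the following holds for some $\bs$ and some design of full column rank with $n\le p+1$ and $\|X_j\|_n=1$ for all $j$.
\begin{enumerate}
\item[(a)] All pairwise correlations $\ip{X_i}{X_j}$ equal $1/2$, $\|\bs\|_0=\lceil2\log p\rceil$, and
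\[
\inf_\lambda R(\lambda)\lesssim\frac1n,\qquad \liminf\RGD\gtrsim\frac{\log p}{n}.
\]
\item[(b)] $\inf_\lambda R(\lambda)\gtrsim1$ and $\limsup\RGD\le3/n$.
\item[(c)] The smallest eigenvalue of $X^TX/n$ is at least $c$, and $\bs=(1,1,0,\ldots,0)^T$. With probability tending to one as $p\to\infty$,
\[
\lim\|\beta_{\lfloor t\log(1/\alpha)/\eta\rfloor}-\bs\|^2\gtrsim\frac{\log p}{n}\qquad\text{for all but finitely many }t>0 .
\]
\end{enumerate}
\end{theorem}

Part (a) and Theorem~\ref{thm:risk}(c) give~\eqref{eq:headline}. The lower bound holds even if an oracle that knows $\bs$ chooses the stopping time. In this example the shrinkage of the lasso cancels the bias caused by selecting the largest noisy correlations. Gradient descent removes the shrinkage and is left with the selection bias.

In part (c) the restricted eigenvalue condition holds and both signals are strong. The conjecture of \citet{zhao} would give a squared error $O_P(1/n)$ on a whole interval of values of $t$, so it fails in this form.

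\section{Discussion}

Three questions remain open. Our proofs use the squared loss, and we do not know whether Theorem~\ref{thm:path} extends to generalized linear models. We have not determined the largest $\alpha$ and $\eta$ for which gradient descent competes with the lasso on every design. Gradient descent on matrix factorizations is not a mirror flow in general, so its comparison with the nuclear norm penalty needs a different argument.

\appendix

\section{Some Useful Results}

The first two lemmas are quoted from the literature.

\begin{lemma}[\citealp{tt12,tib13}]\label{lem:lasso}
The lasso fit $X\bh$ is a $1$-Lipschitz function of $y$. For almost every $y$, its Jacobian is the orthogonal projection onto the column span of $X_A$, where $A$ is the support of any solution. Hence $\df(\lambda)=\E\operatorname{rank}(X_A)$. If $X$ has a density, then almost surely the solution is unique and $X_A$ has full column rank.
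\end{lemma}

\begin{lemma}[Gordon's inequalities and Gaussian concentration; \citealp{gordon,vershynin}]\label{lem:gordon}
Let $G\in\R^{n\times p}$ and $\xi\in\R^p$ have independent standard normal entries. Let $K$ be a nonempty subset of the ball $\{\|\theta\|\le q\}$, and put $\omega(K)=n^{-1/2}\E\sup_{\theta\in K}\xi^T\theta$. For $x>0$, each of the following holds with probability at least $1-e^{-nx^2/2}$:
\begin{gather*}
\sup_{\theta\in K}\|G\theta\|_n\le q+\omega(K)+qx,\qquad
\inf_{\theta\in K,\ \|\theta\|=q}\|G\theta\|_n\ge \frac q{\sqrt2}-\omega(K)-qx,\\
n^{-1/2}\sup_{\theta\in K}\xi^T\theta\ge\omega(K)-qx .
\end{gather*}
\end{lemma}

The next lemma is the weighted union bound familiar from model selection \citep{bm}.

\begin{lemma}\label{lem:select}
Let $\xi$ be a standard Gaussian vector. For each $I\subset\{1,\ldots,p\}$, let $\Pi_I$ be a fixed orthogonal projection of rank at most $|I|+1$. There is a function $W\ge0$ of $\xi$ with $\E W\le5$ such that $\|\Pi_I\xi\|^2\le4|I|\log(2p)+W$ for all $I$.
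\end{lemma}

\begin{proof}
Take $W=4\log\sum_I(2p)^{-|I|}\exp(\|\Pi_I\xi\|^2/4)$. The sum is at least one, and its mean is at most $\sqrt2\{1+\sqrt2/(2p)\}^p<3$. Apply Jensen's inequality.
\end{proof}

The last lemma adapts the basic inequality of mirror descent \citep[see][]{paik} to $\varepsilon$-paths.

\begin{lemma}\label{lem:basic}
For an $\varepsilon$-path and $b\in\R^p$, let $D_b(t)=J(b)-\rho(t)^Tb+\psi(t)$. Then $D_b\ge0$, and for $u<t$,
\[
(t-u)\big\{\|r(t)\|_n^2-\|y-Xb\|_n^2\big\}\le2D_b(u).
\]
\end{lemma}

\begin{proof}
Nonnegativity is the first inequality in~\eqref{eq:path}. Almost everywhere,
\[
\dot D_b=\ip{r}{(y-Xb)-r}\le\tfrac12\big(\|y-Xb\|_n^2-\|r\|_n^2\big).
\]
Integrate over $[u,t]$, and use $D_b(t)\ge0$ and the monotonicity of $\|r\|_n$.
\end{proof}

\section{Proofs of the Lemmas and Theorems}

\subsection{Proof of Lemma~\ref{lem:gd}}

Put $B=6H/\lambda$, so that $L=\log(4eB/\alpha^2)$. Assumption~\ref{as:1} gives $2\log(1/\alpha)\le L\le4\log(1/\alpha)$, which proves the claim about $\mathcal K_\lambda$. It also gives $L\ge3\log(2ep)>5$ and $\eta\le\lambda/(3H^2L)$. Therefore
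\begin{equation}\label{eq:small}
\eta H\le1/15,\qquad 3\eta BH\le2,\qquad k\eta^2H^2\le1/6\quad\text{for }k\le L/(2\eta\lambda).
\end{equation}
As in \citet{zhao}, we work with sums and differences. Let $P_k=(g_k+l_k)^2/4$ and $Q_k=(g_k-l_k)^2/4$, with element-wise squares. Then $\beta_k=P_k-Q_k$ and
\[
P_{k+1}=P_k\circ(\mathbf 1+\eta h_k)^2,\qquad Q_{k+1}=Q_k\circ(\mathbf 1-\eta h_k)^2,\qquad P_0=Q_0=eB\,e^{-L}\mathbf 1 .
\]
Let $m_k=\sum_j(P_{k,j}+Q_{k,j})\ge\|\beta_k\|_1$ and $r_k=y-X\beta_k$.

\emph{Step 1: Bounding the total mass.} Let $k\le L/(2\eta\lambda)$, and assume inductively that $\|r_k\|\le\cdots\le\|r_0\|=\|y\|$. Then $\|h_i\|_\infty\le H$ for $i\le k$. Let $t\le1/\lambda$ satisfy $\lfloor Lt/(2\eta)\rfloor=k$. Each coordinate of $L\rho(t)$ differs from that of $2\eta\sum_{i<k}h_i$ by at most $2\eta H$. Using~\eqref{eq:small} and $|\log(1+x)-x|\le x^2$ for $|x|\le1/2$, we obtain
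\begin{equation}\label{eq:logs}
\Big|\log\frac{P_{k,j}}{eB}-L\{\rho_j(t)-1\}\Big|\le1,\qquad \Big|\log\frac{Q_{k,j}}{eB}-L\{-\rho_j(t)-1\}\Big|\le1 .
\end{equation}
Let $x$ range over the $2p$ entries of $P_k$ and $Q_k$. By~\eqref{eq:logs} and the inequality $x\log(x/a)\ge x-a$ with $a=B/(2p)$,
\begin{equation}\label{eq:align}
\rho(t)^T\beta_k\ \ge\ m_k+\frac1L\sum_x x\Big(\log\frac xB-2\Big)\ \ge\ m_k-\frac{m_k\log(2ep)+B}{L}.
\end{equation}
On the other hand, $\rho(t)^T\beta_k=\int_0^t\ip{r(u)}{X\beta_k}\,du\le2H/\lambda=B/3$. Hence $2m_k/3\le B/3+B/5$, so $m_k\le B$. Now~\eqref{eq:logs} gives $\|\rho(t)\|_\infty\le1$.

\emph{Step 2: Descent.} We have $\beta_{k+1}-\beta_k=\eta\Lambda h_k$, where $\Lambda$ is diagonal with entries
\[
2(P_{k,j}+Q_{k,j})+\eta h_{k,j}\beta_{k,j}\in[0,\ 3(P_{k,j}+Q_{k,j})].
\]
So $r_{k+1}=(I-\eta X\Lambda X^T/n)r_k$. The matrix $\eta X\Lambda X^T/n$ is positive semidefinite with trace at most $3\eta m_kH\le2$. Thus $\|r_{k+1}\|\le\|r_k\|$, which closes the induction.

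\emph{Step 3: Verifying~\eqref{eq:path}.} The updates give
\[
m_{i+1}-m_i=2\eta\,\ip{r_i}{X\beta_i}+\eta^2\sum_jh_{i,j}^2(P_{i,j}+Q_{i,j}).
\]
Summing over $i<k$ and adding the incomplete last step,
\[
L\,|\psi(t)-\psi(0)|\le B+k\eta^2H^2B+2\eta HB\le2B .
\]
Choose $\psi(0)=2B/L$, so that $0\le\psi\le4B/L$. The first inequality in~\eqref{eq:path} holds because $\|\rho\|_\infty\le1$. By~\eqref{eq:align}, the second holds with $\varepsilon=B\{\log(2ep)+5\}/L$, and then $\lambda\varepsilon\lesssim\nu$. \qed

\subsection{Proof of Theorem~\ref{thm:path}}

We prove a slightly more general statement, which is also needed for the stopping rule.

\begin{proposition}\label{prop:anchor}
Let $\beta(\cdot)$ be an $\varepsilon$-path on $[0,1/(2\lambda)]$ for the response $y=X\bs+w$. Suppose that $b_0,b_1\in\R^p$ and $z_0,z_1\in\R^n$ satisfy
\[
-X^Tz_0/n\in\lambda\,\partial J(b_0),\qquad X^T(w-z_1)/n\in\lambda\,\partial J(b_1).
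\]
Put $e_i=X(b_i-\bs)$, $e(t)=X(\beta(t)-\bs)$ and $\Omega=\ip w{e_1-e_0}$. Suppose that $\|e_i\|_n,\|z_i\|_n\le M$ for $i=0,1$, and that $\Omega,\lambda\varepsilon\le M^2$. Then for $1/8\le\lambda t\le1/2$,
\[
\|e(t)\|_n^2\le CM^2,\qquad |\ip w{e(t)-e_1}|\le CM^2,\qquad \lambda\{J(\beta(t))-J(b_1)\}\le CM^2 .
\]
\end{proposition}

\begin{proof}
Replacing $(J,t,\varepsilon)$ by $(\lambda J,\lambda t,\lambda\varepsilon)$, we may take $\lambda=1$. Let $z(t)=\int_0^te(u)\,du$, so that $\rho(t)=X^T\{tw-z(t)\}/n$. We drop the argument $t$ where convenient. By~\eqref{eq:path},
\begin{equation}\label{eq:A}
0\le D_{b_i}\le J(b_i)-J(\beta)+\ip{tw-z}{e-e_i}+\varepsilon,\qquad i=0,1 .
\end{equation}
The subgradient inequalities at $b_0$ and $b_1$ turn this into
\begin{align}
0\le D_{b_0}&\le\ip{tw+z_0-z}{e-e_0}+\varepsilon,\label{eq:B0}\\
0&\le\ip{-(1-t)w+z_1-z}{e-e_1}+\varepsilon.\label{eq:B1}
\end{align}

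\emph{Step 1: Cancelling the noise.} Put $x=z-(1-t)z_0-tz_1$ and $\bar e=(1-t)e_0+te_1$. Add $1-t$ times~\eqref{eq:B0} to $t$ times~\eqref{eq:B1}. The terms in $\ip we$ cancel, and we get
\[
(1-t)D_{b_0}+\ip x{e-\bar e}\ \le\ t(1-t)\big\{\Omega-\ip{z_1-z_0}{e_1-e_0}\big\}+\varepsilon\ \le\ 3M^2 .
\]
The derivative $\dot x=e-(z_1-z_0)$ differs from $e-\bar e$ by at most $3M$ in the norm $\|\cdot\|_n$. So for almost every $t\le1/2$,
\[
\frac d{dt}\|x\|_n^2+D_{b_0}\le6M^2+6M\|x\|_n\le\|x\|_n^2+15M^2 .
\]
Since $\|x(0)\|_n\le M$ and $D_{b_0}\ge0$, Gronwall's inequality yields
\begin{equation}\label{eq:gron}
\sup_{t\le1/2}\|z(t)\|_n\le CM,\qquad \int_0^{1/2}D_{b_0}(u)\,du\le CM^2 .
\end{equation}

\emph{Step 2: Bounding the training loss.} Fix $t\in[1/8,1/2]$. Integrate the inequality of Lemma~\ref{lem:basic}, with $b=b_0$, over $u\in[0,t]$. By~\eqref{eq:gron}, $\|w-e\|_n^2\le\|w-e_0\|_n^2+CM^2$. Expanding the squares and using $\Omega\le M^2$,
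\begin{equation}\label{eq:loss}
\|e\|_n^2\le2\ip w{e-e_1}+CM^2 .
\end{equation}

\emph{Step 3: Bounding the fitted noise.} By~\eqref{eq:B1} and~\eqref{eq:gron}, $\ip w{e-e_1}\le CM(\|e\|_n+M)$. With~\eqref{eq:loss}, this gives $\|e\|_n\le CM$, and then $\ip w{e-e_1}\le CM^2$. By~\eqref{eq:B0} and $t\ge1/8$,
\[
\ip w{e-e_1}=\ip w{e-e_0}-\Omega\ge-CM^2 .
\]
The bound on $J(\beta)-J(b_1)$ now follows from~\eqref{eq:A} with $i=1$.
\end{proof}

To obtain Theorem~\ref{thm:path}, take $b_0=\bb$, $b_1=\bh$ and $z_i=e_i$. The two inclusions are the optimality conditions for $\bb$ and $\bh$. By~\eqref{eq:omega}, $\|e_0\|_n\le\|e_1\|_n+\Omega_\lambda^{1/2}$, so the proposition applies with $2M$ in place of $M$. The bound on $\Phi_\lambda$ follows from
\[
\Phi_\lambda(\beta)-\Phi_\lambda(\bh)=\tfrac12\big(\|e\|_n^2-\|e_1\|_n^2\big)-\ip w{e-e_1}+\lambda\{J(\beta)-J(\bh)\}.
\]
The statement about gradient descent follows from Lemma~\ref{lem:gd}. \qed

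\subsection{Proof of Theorem~\ref{thm:risk}}

Part (a) and the first inequality of (b) follow by taking expectations in Theorem~\ref{thm:path}. From now on $J=\|\cdot\|_1$. Write $\mu=X\bs$ and $\widehat\mu=X\bh$, and let $A$ be the support of $\bh$.

\emph{Second inequality of (b).} Let $\Pi_I$ project onto the span of $\mu$ and $\{X_j:j\in I\}$. Let $\widehat I\subset A$ index a basis of the column span of $X_A$. Then $\widehat\mu-\mu$ lies in the range of $\Pi_{\widehat I}$, and $\E|\widehat I|=\df(\lambda)$ by Lemma~\ref{lem:lasso}. By the Cauchy--Schwarz inequality and Lemma~\ref{lem:select},
\[
\sigma^2\df(\lambda)=\E\big\{(\Pi_{\widehat I}w)^T(\widehat\mu-\mu)\big\}\le\sigma\{4\,\df(\lambda)\log(2p)+5\}^{1/2}\{nR(\lambda)\}^{1/2}.
\]
Hence $\df(\lambda)\lesssim1+nR(\lambda)\log(2p)/\sigma^2$.

\emph{Part (c).} Fix $\lambda$. Since $\beta_0=0$, the infimum in the definition of $\RGD$ is at most $\|\mu\|_n^2$. For each fixed $y$, Assumption~\ref{as:1} eventually holds along~\eqref{eq:limit}, and $\nu\to0$. Theorem~\ref{thm:path} and the reverse Fatou lemma therefore give
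\[
\limsup\RGD\lesssim R(\lambda)\log(2p)+\sigma^2/n .
\]
This suffices if $nR(\lambda)\ge\sigma^2/4$. Suppose instead that $nR(\lambda)<\sigma^2/4$. We may assume $\mu\ne0$. Let $a=\mu/\|\mu\|$, and let $\Pi$ project onto the column span of $X_A$. Then $\|(I-\Pi)\mu\|\le\|\mu-\widehat\mu\|$. By Stein's identity and Lemma~\ref{lem:lasso},
\[
\sigma^2\Big\{1-\frac{nR(\lambda)}{\|\mu\|^2}\Big\}\le\sigma^2\,\E(a^T\Pi a)=\E\big\{(a^Tw)\,a^T(\widehat\mu-\mu)\big\}\le\sigma\{nR(\lambda)\}^{1/2}\le\frac{\sigma^2}2 .
\]
So $\RGD\le\|\mu\|_n^2\le2R(\lambda)$ in this case.

\emph{Part (d).} Fix $\lambda\in[\lambda_-,\lambda_+]$, and write $y^+=\mu+\sqrt2\,w'$ with $w'\sim\mathcal N(0,\sigma^2I)$. Let $b_0=\bb$, and let $b_1$ be the lasso at level $\lambda$ for the response $\mu+w'$. The inclusions of Proposition~\ref{prop:anchor} hold for the noise $\sqrt2\,w'$ at the level $\sqrt2\,\lambda$, with $z_i=\sqrt2\,e_i$. Thus the first bound in (b) holds for the iterates computed from $y^+$, with $\mathcal K_{\sqrt2\lambda}$ in place of $\mathcal K_\lambda$. The left endpoint of this window is at least one by Assumption~\ref{as:1}, so the window contains a power of two.

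The vector $w^-=y^--\mu\sim\mathcal N(0,2\sigma^2I)$ is independent of $y^+$. Let $d_k=X\beta_k-\mu$. Let $Z$ be the maximum of $|\ip{w^-}{d_j-d_k}|/\|d_j-d_k\|_n$ over pairs of candidates, with $0/0=0$. Then $\E Z^2\lesssim\sigma^2\log N/n$. For every candidate $k$, the definition of $\widehat k$ gives
\[
\|d_{\widehat k}\|_n^2-\|d_k\|_n^2\le2Z\big(\|d_{\widehat k}\|_n+\|d_k\|_n\big),
\]
so $\|d_{\widehat k}\|_n\le\|d_k\|_n+2Z$. This proves (d). \qed

\subsection{Proof of Theorem~\ref{thm:random}}

Write $X=G\Sigma^{1/2}$ and $\theta=\Sigma^{1/2}(\beta-\bs)$, and let $F(\theta)=\lambda\|\beta\|_1$, which is convex in $\theta$. Let $\widehat\theta$ and $\theta_k$ correspond to $\bh$ and $\beta_k$. The vector $\xi=G^Tw/\|w\|$ is standard Gaussian and independent of $w$.

\emph{Step 1: In-sample bounds.} Let $\Pi_I$ project onto the span of $\Sigma^{1/2}\bs$ and the columns of $\Sigma^{1/2}$ indexed by $I$. Then $\widehat\theta$ lies in the range of $\Pi_A$, where $A$ is the support of $\bh$. Put $U=\E|w^TG\widehat\theta|$. Lemma~\ref{lem:lasso}, applied conditionally on $X$, gives $|A|\le n$ and $n\,\E\,\Omega_\lambda=\sigma^2\E|A|\le U$. Hence
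\[
\E\big(\|w\|^2|A|\big)\le4n\sigma^2\,\E|A|+n\,\E\big(\|w\|^2-4n\sigma^2\big)_+\lesssim n(U+\sigma^2).
\]
By the Cauchy--Schwarz inequality and Lemma~\ref{lem:select},
\[
U^2\le\E\|\widehat\theta\|^2\ \E\big(\|w\|^2\|\Pi_A\xi\|^2\big)\lesssim n\log(2p)\,(U+\sigma^2)\,\E\|\widehat\theta\|^2 .
\]
Since $U$ is finite, $U/n\lesssim\delta\Delta$. By Markov's inequality, with probability at least $1-\delta$,
\[
\log(2p)\|\widehat\theta\|^2+\Omega_\lambda+|\ip w{G\widehat\theta}|\lesssim\Delta .
\]
There are at most $(2p)^n$ sets $I$ with $|I|\le n$. Apply the first bound of Lemma~\ref{lem:gordon} to the unit ball in the range of each such $\Pi_I$, with $x^2=2+2\log(2p)$. This gives $\|G\widehat\theta\|_n^2\lesssim\log(2p)\|\widehat\theta\|^2$ with probability at least $1-e^{-n}$. On these two events Theorem~\ref{thm:path} holds with $M^2\lesssim\Delta$. Setting $q^2=C_1\Delta$ for a large universal $C_1$, we have for all $k\in\mathcal K_\lambda$
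\begin{equation}\label{eq:insample}
\|\widehat\theta\|<q,\quad \max\big(\|G\widehat\theta\|_n,\|G\theta_k\|_n\big)\le q/2,\quad \ip w{G\widehat\theta}\le q^2,\quad F(\theta_k)\le F(\widehat\theta)+q^2 .
\end{equation}
We choose $c$ in the theorem so that $q<\sigma/160$.

\emph{Step 2: Localization.} Define the deterministic sets $K_f=\{\theta:\|\theta\|\le q,\ F(\theta)\le f\}$, and let
\[
f_0=\inf\{f:\ K_f\ne\emptyset,\ \omega(K_f)>q/10\}\in[0,\infty].
\]
The increasing union $K^-=\bigcup_{f<f_0}K_f$ is empty or has $\omega(K^-)\le q/10$. If $f_0<\infty$, shrink the convex set $K_{f_0+q^2}$ towards one of its points to obtain a subset $K^+$ with $\omega(K^+)=q/10$. Note that $\ip w{G\theta}=\|w\|_n\,\xi^T\theta/\sqrt n$, and that $\|w\|_n\ge\sigma/2$ with probability at least $1-e^{-cn}$. By Lemma~\ref{lem:gordon}, the following hold with probability at least $1-Ce^{-cn}$:
\begin{enumerate}
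\item[(i)] $\|G\theta\|_n>q/2$ for all $\theta\in K^-$ with $\|\theta\|=q$;
\item[(ii)] if $f_0<\infty$, then $\sup_{K^+}\|G\theta\|_n\le1.2\,q$ and $\sup_{K^+}\ip w{G\theta}\ge\sigma q/40$.
\end{enumerate}
Suppose that $F(\widehat\theta)+q^2\ge f_0$. For $\theta\in K^+$, the optimality of $\widehat\theta$ gives
\[
\ip w{G\theta}\le\tfrac12\|G\theta\|_n^2+F(\theta)-F(\widehat\theta)+\ip w{G\widehat\theta}\le4q^2<\sigma q/40,
\]
which contradicts (ii). So $F(\widehat\theta)+q^2<f_0$. By~\eqref{eq:insample} and convexity, $F(\theta)<f_0$ and $\|G\theta\|_n\le q/2$ on the segment from $\widehat\theta$ to $\theta_k$. By (i), this segment does not meet the sphere of radius $q$. It starts inside the sphere, so $\|\theta_k\|^2<q^2=C_1\Delta$. \qed

\subsection{The limiting dynamics}

In this subsection $X$ has full column rank and $y$ is fixed. We recall the construction of the $\ell_1$ inverse scale space path \citep{bmbo,pesme}. It consists of a piecewise constant $\beta^\circ$, its residual $r^\circ=y-X\beta^\circ$, and $\rho^\circ(t)=n^{-1}\int_0^tX^Tr^\circ(u)\,du$, with $\|\rho^\circ\|_\infty\le1$. Define the convex cone
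\[
\mathcal C(t)=\{b:\rho^\circ(t)^Tb=\|b\|_1\}=\{b:\ \rho_j^\circ(t)=\operatorname{sign}(b_j)\text{ whenever }b_j\ne0\}.
\]
At a breakpoint $t_i$, starting from $t_0=0$, let $\beta^\circ$ minimize $\|y-Xb\|$ over $\mathcal C(t_i)$. If $|\rho_j^\circ(t_i)|=1$, the optimality conditions give $\rho_j^\circ(t_i)X_j^Tr^\circ\le0$, with equality when $\beta_j^\circ\ne0$. So $\beta^\circ$ remains the minimizer over $\mathcal C(t)$ until the next breakpoint, at which some coordinate of $\rho^\circ$ reaches $\pm1$ with nonzero speed. There the minimal loss strictly decreases. There are finitely many cones, so there are finitely many pieces. On the last piece $X^Tr^\circ=0$, so its value $\beta^\circ(\infty)$ is the least squares estimator.

\begin{lemma}\label{lem:limit}
Along a sequence satisfying~\eqref{eq:limit}, choose iterations $k$ such that $\eta k/\log(1/\alpha)\to t\in[0,\infty]$. Then the iterates $\beta_k$ are bounded, and every limit point $\beta$ satisfies:
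\begin{enumerate}
\item[(i)] $\beta\in\mathcal C(t)$ if $t<\infty$;
\item[(ii)] $\|y-X\beta\|\le\|y-Xb\|$ for all $u<t$ and $b\in\mathcal C(u)$.
\end{enumerate}
In particular, $\beta=\beta^\circ(t)$ unless $t$ is a breakpoint.
\end{lemma}

\begin{proof}
We use the notation of the proof of Lemma~\ref{lem:gd}. As long as $\|r_k\|\le\|y\|$, the norm $\|\beta_k\|_1$ is bounded in terms of $(X,y)$. For small $\eta$ the products $P_{k,j}Q_{k,j}$ do not increase, so $m_k\le\|\beta_k\|_1+p\alpha^2/2$. By Step 2 of that proof and induction, for small $\eta$ the loss is nonincreasing over all $k$, and the iterates are bounded.

Apply Lemma~\ref{lem:gd} with a fixed, arbitrarily small $\lambda$. Then $\varepsilon\to0$ and $L/\{2\log(1/\alpha)\}\to1$. Moreover $0\le\psi\le\varepsilon$, $\|\rho\|_\infty\le1$ and $\rho(u)^T\beta(u)\ge\|\beta(u)\|_1-\varepsilon$. Consequently
\[
\frac d{du}\,\frac12\Big\|\int_0^u(r-r^\circ)\Big\|_n^2=\{\rho(u)-\rho^\circ(u)\}^T\{\beta^\circ(u)-\beta(u)\}\le\varepsilon ,
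\]
so $\rho\to\rho^\circ$ uniformly on $[0,1/\lambda]$. This gives (i). For $b\in\mathcal C(u)$ it gives $D_b(u)\to0$, and (ii) follows from Lemma~\ref{lem:basic} and the monotonicity of the loss. The last claim holds because $\mathcal C(\cdot)$ is constant between breakpoints and the loss is strictly convex.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:examples}}

Multiplying $X$ by a constant only rescales the coefficients, the penalty level and the time of the limiting path. We therefore use columns of a convenient common length, take $\dot\rho^\circ=X^Tr^\circ$, and write the lasso objective as $\|y-X\beta\|^2/2+\lambda\|\beta\|_1$. Squared prediction errors are divided by $n$ at the end. Let $\tau=(2\log p)^{1/2}$, and let $v_i$ denote the standard basis vectors of $\R^n$. Let $S_\lambda(x)=\operatorname{sign}(x)(|x|-\lambda)_+$.

\medskip\noindent\textbf{Part (a).} Let $n=p+1$ and $X_j=v_0+v_j$ for $1\le j\le p$. Let $\bs$ have $s=\lceil\tau^2\rceil$ entries equal to $\tau/s$ and all others zero. Then $\|\bs\|\le1$, $y_0=\tau+w_0$, $y_j=\bs_j+w_j$, and
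\begin{equation}\label{eq:equi}
\|X(\beta-\bs)\|^2=\Big(\sum_j\beta_j-\tau\Big)^2+\|\beta-\bs\|^2 .
\end{equation}

\emph{The lasso.} Put $\widetilde\beta_j=S_\lambda(y_j+1)$, $a_j=1+\bs_j\in[1,2]$, and $\varphi_i(x)=\E(Z-x)_+^i$ for a standard normal $Z$. For $x>0$ we have the elementary Gaussian tail bounds $\varphi_1(x+2)\le\varphi_1(x)/2$ and $\varphi_2(x)\le2\varphi_1(x)/x$. For $\lambda>2$ they give
\[
\E\widetilde\beta_j=\varphi_1(\lambda-a_j)-\varphi_1(\lambda+a_j)\ge\tfrac12\varphi_1(\lambda-a_j),\qquad
\E\widetilde\beta_j^2\le2\varphi_2(\lambda-a_j)\le\frac{8\,\E\widetilde\beta_j}{\lambda-2}.
\]
The sum $\sum_j\E\widetilde\beta_j$ is at least $p^{3/4-o(1)}$ at $\lambda=\tau/2$, and tends to zero as $\lambda\to\infty$. Choose $\lambda\ge\tau/2$ at which it equals $\tau$. Then $\E\|\widetilde\beta\|^2\lesssim1$, and by independence $\E(\sum_j\widetilde\beta_j-\tau)^2\lesssim1$. By~\eqref{eq:equi}, $\E\|X(\widetilde\beta-\bs)\|^2\lesssim1$.

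The optimality conditions show that $\widetilde\beta$ is the lasso solution when $y_0$ is replaced by $\widetilde y_0=1+\sum_j\widetilde\beta_j$. The lasso fit is $1$-Lipschitz and $\E(\widetilde y_0-y_0)^2\lesssim1$. Therefore $nR(\lambda)\lesssim1$.

\emph{Gradient descent.} We have $\dot\rho_i^\circ-\dot\rho_j^\circ=y_i-y_j-\beta_i^\circ+\beta_j^\circ$, and $\rho_i^\circ<\rho_j^\circ$ forces $\beta_i^\circ\le0\le\beta_j^\circ$. Since $\rho^\circ(0)=0$, it follows that
\begin{equation}\label{eq:order}
y_i>y_j\quad\Longrightarrow\quad\rho_i^\circ(t)\ge\rho_j^\circ(t)\ \text{ for all }t .
\end{equation}
Let $j^\ast$ maximize $y_j$ over $j\ge1$. With probability tending to one, $y_1,\ldots,y_p$ are distinct and at most $2\tau$ in absolute value, $y_{j^\ast}\ge0.9\tau$, $|w_0|\le\tau/100$, and $\|X(\beta^\circ(\infty)-\bs)\|\ge\tau$. We claim that on this event
\begin{equation}\label{eq:claim}
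\liminf\ \inf_k\|X(\beta_k-\bs)\|\ge\tau/100 .
\end{equation}
Fatou's lemma then completes the proof of (a).

If~\eqref{eq:claim} fails, a subsequence yields $t$ and $\beta$ as in Lemma~\ref{lem:limit} with $\|X(\beta-\bs)\|\le\tau/100$. Then $t<\infty$. By~\eqref{eq:equi}, $|\sum_j\beta_j-\tau|\le\tau/100$ and $\|\beta\|_\infty\le\tau/50$ for large $p$. So $\beta$ has at least two positive entries, $t>0$, and
\begin{equation}\label{eq:corr}
|X_j^T(y-X\beta)-y_j|\le\tau/25\qquad\text{for all }j .
\end{equation}

Choose $u<t$ such that $\rho^\circ$ is affine on $[u,t]$. Call $j$ \emph{new} if $|\rho_j^\circ(t)|=1$ and $\rho_j^\circ(u)\ne\rho_j^\circ(t)$. A new index has $\beta_j^\circ=0$ on $(u,t)$. Suppose that $i$ and $j$ are new with the same sign, and that $y_i>y_j$. Then $\rho_i^\circ-\rho_j^\circ$ increases strictly on $(u,t)$ and vanishes at $t$, contradicting~\eqref{eq:order}. So there is at most one new index of each sign. Hence some positive entry of $\beta$ is not new, and~\eqref{eq:order} gives $\rho_{j^\ast}^\circ(u)=1$.

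Form $b$ from $\beta$ by setting the new coordinates to zero and then adding $\tau/4$ to coordinate $j^\ast$. Then $b\in\mathcal C(u)$. The removed entries have total absolute value at most $\tau/25$, so $\|b-\beta\|_1\le0.29\tau$. By~\eqref{eq:corr},
\[
\|y-Xb\|^2-\|y-X\beta\|^2\le-2\cdot\frac\tau4\cdot0.86\tau+2\cdot\frac\tau{25}\cdot2.04\tau+2(0.29\tau)^2<0 .
\]
This contradicts Lemma~\ref{lem:limit}(ii), and proves~\eqref{eq:claim}.

\medskip\noindent\textbf{Part (b).} Let $n=p$ and $\gamma=1/p$. Let $X_1$ and $X_2$ be $\gamma v_1\pm(1-\gamma^2)^{1/2}v_2$, let $X_j=v_j$ for $j\ge3$, and let $X\bs=p^3v_1$.

\emph{The lasso.} If $\lambda\le1$, the coordinates $j\ge3$ contribute at least $(p-2)\,\E S_1(Z)^2\gtrsim p$ to $nR(\lambda)$. Let $\lambda>1$, and let $\widehat\mu$ be the lasso fit. If the first two coefficients are positive, adding their optimality conditions gives $y_1-\widehat\mu_1=\lambda/\gamma$, so the error is at least $p-|w_1|$. Otherwise $\widehat\mu_1\le|\widehat\mu_2|$, and the error is at least $p^3/\sqrt2$. Hence $R(\lambda)\gtrsim1$ for every $\lambda$.

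\emph{Gradient descent.} Suppose that $\|w\|_\infty\le p/4$. The first two coordinates of the limiting path evolve separately from the others. On a piece where at most one of $\beta_1^\circ,\beta_2^\circ$ is nonzero, the first fitted value is at most $\gamma(y_1^2+y_2^2)^{1/2}\le2p^2$. There $r_1^\circ\ge p^3/2$, and $\dot\rho_1^\circ+\dot\rho_2^\circ=2\gamma r_1^\circ\ge p^2$. While $0<\rho_1^\circ+\rho_2^\circ<2$, at most one of the two coefficients can be nonzero. So $\rho_1^\circ=\rho_2^\circ=1$ by time $2/p^2$.

From then on $r_1^\circ=r_2^\circ=0$, because $y_1v_1+y_2v_2$ is a positive combination of $X_1$ and $X_2$. The other coefficients vanish before time $4/p$. Between these two times the squared error is $w_1^2+w_2^2$. The event $\|w\|_\infty>p/4$ has probability at most $2pe^{-p^2/32}$, and the initial iterate always has squared error $p^6$. Lemma~\ref{lem:limit} and the reverse Fatou lemma give $\limsup n\RGD\le2+2p^7e^{-p^2/32}\le3$.

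\medskip\noindent\textbf{Part (c).} Let $n=p+1$, and index the basis of $\R^n$ by $a,b,0,1,\ldots,p-2$. The columns are
\[
X_a=\sqrt{10}\,v_a,\qquad X_b=\sqrt{10}\,v_b,\qquad X_j=2v_a+2v_b+v_0+v_j\quad(1\le j\le p-2).
\]
Let $\bs_a=\bs_b=(n/10)^{1/2}$ and $\bs_j=0$. After normalizing the columns, this is the signal in the theorem. For $d\in\R^p$ and $m=\sum_{j\ge1}d_j$,
\[
\|Xd\|^2=(\sqrt{10}\,d_a+2m)^2+(\sqrt{10}\,d_b+2m)^2+m^2+\sum_{j\ge1}d_j^2\gtrsim\|d\|^2,
\]
which is the eigenvalue bound. Property~\eqref{eq:order} holds for $i,j\ge1$, with the same proof. Let $j^\ast$ maximize $w_j$ over $j\ge1$. With probability tending to one, $j^\ast$ is unique, $w_{j^\ast}\ge0.9\tau$, $\|w\|_\infty\le2\tau$, and $|w_a|,|w_b|,|w_0|\le\tau/100$. We work on this event.

Since $4>\sqrt{10}$, the column $X_{j^\ast}$ has the largest absolute correlation with $y$. So $\rho_{j^\ast}^\circ=1$ at the first positive breakpoint. Suppose that $\rho_{j^\ast}^\circ$ has negative slope on a later piece. In the interior of that piece, \eqref{eq:order} gives $\rho_j^\circ<1$, and so $\beta_j^\circ\le0$, for all $j\ge1$. Then $r_0^\circ\ge w_0$ and $r_{j^\ast}^\circ\ge w_{j^\ast}$. Also $r_a^\circ=0$ if $\beta_a^\circ\ne0$, and $r_a^\circ\ge y_a>0$ otherwise; the same holds for $b$. Thus $X_{j^\ast}^Tr^\circ>0$, a contradiction. Hence $\rho_{j^\ast}^\circ$ stays at $1$, and $X_{j^\ast}^Tr^\circ=0$ on every piece but the first.

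Now suppose that $d=\beta^\circ(t)-\bs$ has $\|d\|\le\tau/100$. Then $\beta_a^\circ$ and $\beta_b^\circ$ are nonzero, so $t$ is not in the first piece and $r_a^\circ=r_b^\circ=0$. The equation $r_a^\circ=0$ reads $2m=w_a-\sqrt{10}\,d_a$, so $|m|\le0.03\tau$. Therefore
\[
0=X_{j^\ast}^Tr^\circ=(w_0-m)+(w_{j^\ast}-d_{j^\ast})\ge0.85\tau,
\]
which is impossible. So $\|\beta^\circ(t)-\bs\|>\tau/100$ for all $t$. Normalizing the columns multiplies the coefficients by $(10/n)^{1/2}$, and Lemma~\ref{lem:limit} completes the proof. \qed

\end{document}
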